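\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\title{The weighted Property (A) and minimal greedy sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a simpler proof of the characterizations of $w$-greedy and
$w$-almost-greedy bases by the $w$-Property (A), due to Bern\'a, Dilworth,
Kutzarova, Oikhberg and Wallis, with the same constants. Both are read off
from one inequality, which is proved by choosing a greedy set of least
cardinality. No estimate for truncation operators or multipliers is needed.
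\end{abstract}

\maketitle

\section{Introduction}

Let $\X$ be a real Banach space and let $\B=(e_n)_{n=1}^\infty$ be a
semi-normalized Schauder basis of $\X$. We write $x_n$ for the $n$-th
coefficient of $x\in\X$, and $\supp(x)=\{n:x_n\neq0\}$. The letters
$A,B,D,E,G$ stand for finite, possibly empty, subsets of $\N$, and
$\varepsilon,\eta$ for sequences of signs. We put $\sgn(0)=1$ and
\[
P_Ax=\sum_{n\in A}x_ne_n,\qquad
\one_{\varepsilon A}=\sum_{n\in A}\varepsilon_ne_n,\qquad
\one_A=\sum_{n\in A}e_n .
\]
An arbitrary weight $w\in(0,\infty)^{\N}$ is fixed, and
$w(A)=\sum_{n\in A}w_n$.

A set $A$ is a \textbf{greedy set} of $x$ if $|x_n|\ge|x_j|$ for all $n\in A$
and $j\notin A$. The greedy algorithm of S.~V.~Konyagin and V.~N.~Temlyakov
\cite{KT} approximates $x$ by its projections onto greedy sets. The weighted
measures of its efficiency in the next definition come from \cite{KPT} and
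\cite{DKTW}.

\begin{defn}
The basis $\B$ is \textbf{$w$-greedy} if, for some $C\ge1$,
\begin{equation}\label{e:greedy}
\|x-P_Ax\|\le C\|x-y\|
\end{equation}
whenever $A$ is a greedy set of $x$, $w(B)\le w(A)$ and $\supp(y)\subset B$.
It is \textbf{$w$-almost-greedy} if this is required only for $y=P_Bx$. The
best constants are $C_g$ and $C_{al}$, respectively.
\end{defn}

\begin{defn}
The basis $\B$ is \textbf{unconditional} if, for some $C\ge1$,
\begin{equation}\label{e:unc}
\|x-P_Ax\|\le C\|x\|
\end{equation}
for all $x$ and $A$. It is \textbf{quasi-greedy} if this is required only when
$A$ is a greedy set of $x$. The best constants are $K_u$ and $C_q$,
respectively.
\end{defn}

\begin{defn}\label{d:A}
The basis $\B$ has the \textbf{$w$-Property (A)} if, for some $C\ge1$,
\begin{equation}\label{e:A}
\|u+t\one_{\varepsilon D}\|\le C\|u+t\one_{\eta E}\|
\end{equation}
for all signs $\varepsilon,\eta$, whenever $D$, $E$ and $\supp(u)$ are pairwise
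disjoint, $w(D)\le w(E)$ and $t\ge\sup_n|u_n|$. The best constant is $C_a$.
\end{defn}

\begin{rem}
The usual variants of these definitions give the same constants. A rule for
breaking ties is irrelevant: a greedy set $A$ of $x$ is the only greedy set of
its size for $x+\delta\sum_{n\in A}\sgn(x_n)e_n$, and we may let
$\delta\downarrow0$. Also, \eqref{e:unc} extends to an infinite set $S$,
because the operators $I-P_{S\cap[1,N]}$ have norm at most $K_u$ and converge
on the finitely supported vectors.
\end{rem}

For $w\equiv1$, Property (A) goes back to F.~Albiac and P.~Wojtaszczyk
\cite{AW}, who used it to describe the bases with $C_g=1$. The bound
$C_g\le K_u^2C_a$ was obtained in \cite{DKOSZ}. F.~Albiac and J.~L.~Ansorena
\cite{AA} then proved $C_{al}\le C_qC_a$ by means of a theorem on monotone
multipliers, and noted that their method gives $C_g\le K_uC_a$. P.~M.~Bern\'a,
\'O.~Blasco and G.~Garrig\'os \cite{BBG} shortened the argument, using an
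integral formula for the truncation operator of \cite{DKK}. The extensions to
arbitrary weights, Theorems \ref{t:greedy} and \ref{t:almost} below, are the
main results of P.~M.~Bern\'a, S.~J.~Dilworth, D.~Kutzarova, T.~Oikhberg and
B.~Wallis \cite{BDKOW}, and are proved there with the same formula. Later,
H.~V.~Chu \cite{Chu} treated weights defined on sets.

Here we prove both theorems from the definitions. The necessity parts, and the
way in which Property (A) is applied, are taken from the papers above. Our
contribution is to replace their multiplier and truncation estimates by the
choice of a minimal greedy set.

Section \ref{s:main} contains the whole proof. Section \ref{s:remarks} compares
it with the earlier ones and records its scope. In Section \ref{s:partial} the
same argument is applied to $w$-partially-greedy bases.

\section{Characterizing $w$-greedy and $w$-almost-greedy bases}\label{s:main}

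\begin{thm}[{\cite[Theorem 2.1]{BDKOW}}]\label{t:greedy}
For every basis $\B$ and every weight $w$:
\begin{itemize}
\item[a)] $w$-greediness implies unconditionality and the $w$-Property (A),
with $K_u\le C_g$ and $C_a\le C_g$;
\item[b)] these two properties together imply $w$-greediness, with
$C_g\le K_uC_a$.
\end{itemize}
\end{thm}

\begin{thm}[{\cite[Theorem 2.2]{BDKOW}}]\label{t:almost}
For every basis $\B$ and every weight $w$:
\begin{itemize}
\item[a)] $w$-almost-greediness implies quasi-greediness and the
$w$-Property (A), with $C_q\le C_{al}$ and $C_a\le C_{al}$;
\item[b)] these two properties together imply $w$-almost-greediness, with
$C_{al}\le C_qC_a$.
\end{itemize}
\end{thm}

Both rest on the following consequence of the $w$-Property (A) alone. The only
other fact used in its proof is that \emph{the maximum of the norm on a line
segment is attained at an endpoint}.

\begin{prop}\label{p:key}
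Suppose that $\B$ has the $w$-Property (A). Let $A$ be a greedy set of $x$,
let $w(B)\le w(A)$, and put $z=x-P_Bx$. Then $z$ has a greedy set $G$ such that
\[
\|x-P_Ax\|\le C_a\|z-P_Gz\| .
\]
\end{prop}

\begin{proof}
Let $\eta_n=\sgn(z_n)$. For $s\ge0$, call the pair $(G,s)$ \emph{admissible} if
$G$ is a greedy set of $z$, $|z_n|\ge s$ for all $n\in G$, and
\begin{equation}\label{e:adm}
\|x-P_Ax\|\le C_a\|z-P_Gz+s\one_{\eta G}\| .
\end{equation}
We need an admissible pair with $s=0$.

\smallskip
\underline{Existence of a pair:} Put $D=B\setminus A$, $E=A\setminus B$,
$t=\sup_{n\notin A}|x_n|$ and
\[
u=x-P_{A\cup B}x=z-P_Ez .
\]
Then $w(D)\le w(E)$, and $|z_n|\ge t\ge|z_j|$ for $n\in E$ and $j\notin E$.
The coefficients of $x-P_Ax=u+P_Dx$ lie in $[-t,t]$. Those indexed by $D$ can
be moved, one at a time, to an endpoint $\pm t$ without decreasing the norm.
So, for some signs $\varepsilon$,
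\begin{equation}\label{e:first}
\|x-P_Ax\|\le\|u+t\one_{\varepsilon D}\|\le C_a\|u+t\one_{\eta E}\| ,
\end{equation}
and $(E,t)$ is admissible.

\smallskip
\underline{A minimal pair:} Take an admissible pair $(G,s)$ with $|G|$ as small
as possible. If $G=\emptyset$, we are done. Otherwise choose $k\in G$ with
$r=|z_k|$ least. Since $s\in[0,r]$, moving $s$ to an endpoint shows that
$(G,0)$ or $(G,r)$ is admissible. But $r\eta_k=z_k$, so the pairs $(G,r)$ and
$(G\setminus\{k\},r)$ give the same vector in \eqref{e:adm}, and
$G\setminus\{k\}$ is again a greedy set of $z$. Minimality therefore excludes
$(G,r)$, and $(G,0)$ is admissible.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t:greedy} and \ref{t:almost}]
b) Let $A$ be a greedy set of $x$, let $w(B)\le w(A)$, and take $z$ and $G$
from Proposition \ref{p:key}. If $\B$ is quasi-greedy, then
\[
\|x-P_Ax\|\le C_a\|z-P_Gz\|\le C_aC_q\|x-P_Bx\| .
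\]
If $\B$ is unconditional and $\supp(y)\subset B$, then
\[
\|x-P_Ax\|\le C_a\|z-P_Gz\|=C_a\|(I-P_{B\cup G})(x-y)\|\le C_aK_u\|x-y\| .
\]

a) We make three substitutions in \eqref{e:greedy}.

\underline{Quasi-greediness:} Taking $B=\emptyset$ gives $C_q\le C_{al}$.

\underline{$w$-Property (A):} In the notation of Definition \ref{d:A}, $E$ is a
greedy set of $x=u+t\one_{\varepsilon D}+t\one_{\eta E}$. With $A=E$ and
$y=P_Dx$, inequality \eqref{e:greedy} becomes \eqref{e:A}. Hence
$C_a\le C_{al}\le C_g$.

\underline{Unconditionality:} Given $v\in\X$ and any $A$, take
$\alpha>2\sup_n|v_n|$. Then $A$ is a greedy set of $x=v+\alpha\one_A$. With
$y=\alpha\one_A$, inequality \eqref{e:greedy} becomes
$\|v-P_Av\|\le C_g\|v\|$. Hence $K_u\le C_g$.
\end{proof}

\section{Some remarks on the proof}\label{s:remarks}

\begin{rem}
Inequality \eqref{e:first} is the step we share with \cite{AA,BBG,BDKOW,Chu}.
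Its right-hand side involves the vector $z$ truncated at height $t$, and those
papers bound this vector by a separate result.
\begin{itemize}
\item In \cite[Lemma 2.3 and Theorem 2.4]{AA}, the coefficients are arranged in
decreasing order, the monotone multipliers are identified as a convex hull,
and the convergence of the greedy expansion is used to pass to infinite
supports.
\item In \cite[Lemma 2.5]{BBG} and \cite[Lemma 7.1]{BDKOW}, the truncation is
written as a vector-valued integral of projections over the level sets of $z$.
One estimate is derived from it for quasi-greedy bases and another for
unconditional bases.
\item In \cite[Section 2]{Chu}, the greedy case is settled by quoting a
multiplier inequality for unconditional bases from \cite{AW}. That inequality
is not available in the almost-greedy case.
\end{itemize}
Proposition \ref{p:key} could also be extracted from the integral formula. The
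point of the minimal pair is that no representation of the truncated vector
has to be found: the identity $r\eta_k=z_k$ is all that must be checked. The
argument serves both theorems at once, and since it changes only finitely many
coefficients, it needs no reduction to finitely supported vectors.
\end{rem}

\begin{rem}
Section \ref{s:main} does not use the boundedness of the partial sum operators,
so it applies to any biorthogonal system with uniformly bounded coefficient
functionals. It also applies to complex scalars and unimodular signs: to get
\eqref{e:first}, move each coefficient along a diameter of the disc of radius
$t$. Finally, the additivity of $w$ serves only to give
$w(B\setminus A)\le w(A\setminus B)$. For weights on sets this condition
replaces $w(B)\le w(A)$ in the definitions, so the same proof gives the
versions of Theorems \ref{t:greedy} and \ref{t:almost} in
\cite[Section 2]{Chu}.
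\end{rem}

\section{$w$-Partially-greedy bases}\label{s:partial}

The truncation lemma is used in \cite{BDKOW} for one further theorem, which
extends a result of \cite{DKKT}. It can be avoided there too.

Write $D<E$ if every element of $D$ is smaller than every element of $E$. The
basis is \textbf{$w$-conservative} if there is $C_c$ such that
$\|\one_D\|\le C_c\|\one_E\|$ whenever $D<E$ and $w(D)\le w(E)$. It is
\textbf{$w$-partially-greedy} if the condition defining $w$-almost-greediness
holds for the sets $B=\{1,\dots,m\}$, $m\ge1$.

\begin{thm}[{\cite[Theorem 5.7]{BDKOW}}]
The $w$-partially-greedy bases are exactly those that are both quasi-greedy and
$w$-conservative.
\end{thm}

\begin{proof}
Let $\B$ be quasi-greedy and $w$-conservative. Take $u,t,D,E,\varepsilon,\eta$
as in Definition \ref{d:A}, with $D<E$, and put $v=u+t\one_{\eta E}$. As $E$ is
a greedy set of $v$, we have $\|u\|\le C_q\|v\|$ and
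$t\|\one_{\eta E}\|\le(1+C_q)\|v\|$. Every subset of $E$ is a greedy set of
$\one_{\eta E}$, so splitting $D$ and $E$ according to sign gives
\[
\|\one_{\varepsilon D}\|\le2C_c\|\one_E\|\le4C_cC_q\|\one_{\eta E}\| .
\]
Thus \eqref{e:A} holds for $D<E$, with $C=C_q+4C_cC_q(1+C_q)$. The proof of
Proposition \ref{p:key} uses \eqref{e:A} only for $D=B\setminus A$ and
$E=A\setminus B$, and these satisfy $D<E$ when $B=\{1,\dots,m\}$. For such $B$
it yields
\[
\|x-P_Ax\|\le C\|z-P_Gz\|\le CC_q\|x-P_Bx\| .
\]

For the converse we follow \cite{BDKOW}. Let $\B$ be $w$-partially-greedy with
constant $C_p$. If $\emptyset\ne D<E$ and $w(D)\le w(E)$, the choice
\[
B=\{1,\dots,\max D\},\qquad x=\one_{B\cup E},\qquad A=(B\setminus D)\cup E
\]
gives $\|\one_D\|\le C_p\|\one_E\|$. Next, if $A$ is a greedy set of any
$x\in\X$, then $A\cup\{1\}$ is a greedy set of $x+\alpha e_1$ for large
$\alpha$. Taking $B=\{1\}$, we obtain
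$\|x-P_{A\cup\{1\}}x\|\le C_p\|x-P_{\{1\}}x\|$. Hence
\[
\|x-P_Ax\|\le\bigl(C_p\|I-P_{\{1\}}\|+\|P_{\{1\}}\|\bigr)\|x\| . \qedhere
\]
\end{proof}

\medskip
\noindent{\small Numbered citations refer to the arXiv versions listed below.}

\end{document}
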